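\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{prop}[thm]{\sc Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}

\title{Minimal surfaces with the area growth of two planes and infinite
symmetry; a proof by counting critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Let $M$ be a properly immersed minimal surface without boundary in $\R^3$,
and let $A(r)$ be its area, counted with multiplicity, within distance $r$ of
the origin. The ratio $A(r)/r^2$ is nondecreasing, and its limit $A(M)$ is the
{\it area growth constant} of $M$. When $A(M)$ is finite, the surfaces
$\lambda M$ subconverge as $\lambda\to0$ to stationary cones, the
{\it limit tangent cones} of $M$.

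A plane has $A(M)=\pi$. The value $2\pi$ is attained by the catenoid and by
Scherk's singly-periodic surfaces $S_\theta$, $0<\theta<\pi$, which
desingularize two vertical planes meeting at the angle $\theta$. Up to
similarity, $S_\theta$ is the surface whose stereographically projected Gauss
map $g$ and height differential $dh$ are related by
\begin{equation}\label{scherk}
dh=\frac{g\,dg}{g^4-2g^2\cos\theta+1};
\end{equation}
see Karcher \cite{ka}. Meeks conjectured that there are no other connected
examples with $A(M)<3\pi$. Our purpose is to give a short proof of the case
settled by Meeks and Wolf \cite{mw}.

\begin{thm}\label{thm1}
Let $M$ be a connected, properly immersed minimal surface in $\R^3$ with
$A(M)<3\pi$. If infinitely many isometries of $\R^3$ preserve $M$, then $M$ is
a plane, a catenoid or one of Scherk's singly-periodic surfaces.
\end{thm}

The difficult case is that of a surface in $Y=\R^2\times S^1$, where
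$S^1=\R/2\pi\Z$. We call an end of a minimal surface in $Y$ a
{\it Scherk end} if it is the graph of a function $u(s,x_3)$, $s\ge s_0$, over
a flat vertical half annulus, with $\nabla u\to0$ uniformly as $s\to\infty$.
As in \cite{mw}, Theorem~\ref{thm1} is deduced from the following statement,
in which the genus is arbitrary.

\begin{thm}\label{thm2}
If a connected, properly embedded minimal surface $\ov M\subset Y$ has exactly
four ends, all of them Scherk ends, then its lift to $\R^3$ is one of Scherk's
singly-periodic surfaces.
\end{thm}

We know of three earlier approaches. Each begins by finding two planes of
symmetry, which cut the surface into quarters. Meeks and Wolf then study the
moduli space of examples of fixed genus. They need local rigidity from
Teichm\"uller theory, a compactness theorem, and an analysis of the
degeneration at small angles. Bernstein \cite{be} applies the L\'opez--Ros
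deformation to a quarter. He argues that Alexandrov embeddedness persists
under the deformation, blows up to an Enneper surface, and finishes with a
monodromy argument. Recently Bi \cite{bi} has given a proof of the whole of
Meeks' conjecture, a stronger result which we do not recover. His
characterization of the Scherk surfaces rests on an energy summed over pairs
of points in the fibers of the Gauss map, and on an integral identity which
forces this energy to vanish.

The proof below uses no deformation of the surface and no energy. The Gauss
map of a quarter is described by a finite Blaschke product $B$ of some degree
$n$, with $B(0)=0$. The boundary of the quarter has $2n$ edges, and the period
condition and Rolle's theorem put a critical point of $|B'|$ on each of them.
On the other hand, the Poincar\'e--Hopf theorem shows that $|B'|$ has at most
$2n-2$ critical points on the unit circle, unless $B$ is a monomial. So $B$ is
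a monomial, and this is equation \eqref{scherk}.

Section 2 produces the planes of symmetry. Section 3 gives the lower count and
section 4 the upper count. Section 5 compares them, and then reduces
Theorem~\ref{thm1} to Theorem~\ref{thm2}. No result of \cite{mw}, \cite{be} or
\cite{bi} is assumed.

The comparison of the two counts is the new step. Section 2 and the reduction
in section 5 largely follow \cite{mw} and \cite{be}, and the conformal
coordinate of section 3 occurs, in half plane form, in \cite{mw} and
\cite{bi}. The upper count is a periodic analogue of a case of Conjecture 1.9
of Gabrielov, Novikov and Shapiro \cite{gns}, on the critical points of a
potential of point charges along a line. Proofs of that conjecture have
recently been given by Duan \cite{du} and by Oliveira \cite{ol}, whose
argument also passes to a problem in two dimensions. We prove the bound we
need directly.

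\section{Two vertical planes of symmetry.}

In this section and the next, $\ov M$ is as in Theorem~\ref{thm2}. The
following proposition comes from Schoen's form \cite{sc} of the Alexandrov
reflection method. It appears in \cite{mw} with a proof credited to Rosenberg.
The use of torque to position the ends is as in \cite{be}.

\begin{prop}\label{symmetry}
After a horizontal rigid motion, the following hold.
\begin{enumerate}
\item The ends of $\ov M$ point in the four directions
$(\pm\cos\alpha,\pm\sin\alpha,0)$, for some $\alpha\in(0,\frac\pi2)$.
\item $\ov M$ is invariant under reflection in $\{x_1=0\}$ and in $\{x_2=0\}$.
\item $\ov M$ has a unit normal $N$ with
$\operatorname{sign}N_1=-\operatorname{sign}x_1$ and
$\operatorname{sign}N_2=\operatorname{sign}x_2$, where
$\operatorname{sign}0=0$.
\end{enumerate}
\end{prop}

\begin{proof}
A Scherk end is bi-Lipschitz to a flat half annulus. It therefore has a
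conformal coordinate $0<|\zeta|\le1$, and $|\zeta|=O(e^{-cs})$ for some $c>0$,
since quasiconformal maps are H\"older continuous. The Gauss map has a
removable singularity at $\zeta=0$, so $\nabla u=O(e^{-cs})$. Thus the $j$th
end converges exponentially in $C^1$ to $L_j\times S^1$, where
$L_j=\{p_j+sv_j: s\ge0\}\subset\R^2$ and $|v_j|=1$. A loop around an end
generates $\pi_1(Y)$, so the lift $M\subset\R^3$ of $\ov M$ is connected.

The fluxes of a Killing field of $Y$ through the four ends add up to zero.
Horizontal translations and the rotation about the $x_3$-axis give
$$
\sum v_j=0,\qquad \sum\tau_j=0,\qquad\text{where }\tau_j=\det(p_j,v_j).
$$
Four unit vectors in the plane with sum zero form two opposite pairs. They are
not all parallel, because a connected, nonplanar, properly immersed minimal
surface in $\R^3$ lies in no halfspace \cite{hm}. After a rotation we have (1),
with $v_j$ in the $j$th quadrant. Since $v_1+v_2$ and $v_1+v_4$ are
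independent, a translation makes $\tau_1+\tau_2=\tau_1+\tau_4=0$, and then
$\tau_1=-\tau_2=\tau_3=-\tau_4$. An oriented line is determined by $(v,\tau)$,
and reflection in a coordinate axis reverses the sign of $\tau$. Hence both
reflections permute the four oriented lines which carry the $L_j$.

The surface $M$ separates $\R^3$ into two components, to which the four
sectors between the ends belong alternately. So $\ov M$ separates $Y$ in the
same way. Let $W$ be the component containing the far parts of the $x_1$-axis,
and let $N$ point out of $W$. The function $x_1$ is proper on $\ov W$, and for
$|x_1|$ large $W$ is given by
\begin{equation}\label{far}
-u_-(x_1,x_3)<x_2<u_+(x_1,x_3),\qquad u_\pm\to\infty,\quad u_+-u_-\to0 .
\end{equation}
Let $\rho_t$ be reflection in $\{x_2=t\}$. Call $t>0$ {\it good} if
$$
N_2>0\ \text{ on }\ \ov M\cap\{x_2\ge t\}
\qquad\text{and}\qquad
\rho_t(\ov W\cap\{x_2>t\})\subset W .
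$$
By \eqref{far}, for $t\ge t_0>0$ these conditions can fail only at points of a
compact set depending on $t_0$. So all large $t$ are good. The good values
also form an open set, since near $\{x_2=t\}$ the first condition implies the
second.

Suppose that $t>0$ is not good but all larger values are. Then
$\rho_t(\ov M\cap\{x_2\ge t\})$ lies in $\ov W$ and is tangent to
$\ov M\cap\{x_2\le t\}$, either at an interior point or at a common boundary
point. The interior or boundary maximum principle, with analyticity, gives
$\rho_t(\ov M)=\ov M$. This contradicts \eqref{far}, so every $t>0$ is good.

Letting $t\to0$ gives $\rho_0(\ov W\cap\{x_2>0\})\subset\ov W$. Together with
the same argument from below, this shows that $\rho_0$ preserves $\ov W$, and
the assertions about $x_2$ follow. For those about $x_1$, use the other
component of $Y\setminus\ov M$, whose outward normal is $-N$.
\end{proof}

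\section{Every edge carries a critical point.}

We now study the quarter $\Sigma=\ov M\cap\{x_1\ge0,\ x_2\ge0\}$, which has one
end and nonempty compact boundary. By Proposition~\ref{symmetry}, $\ov M$ meets
the planes of symmetry orthogonally. The points of $\Sigma$ on the $x_3$-axis
are therefore corners at which $N$ is vertical. We call them {\it vertices},
and we call the components of the rest of $\partial\Sigma$ {\it edges}.

Orient $\ov M$ by $N$ and put
\begin{equation}\label{defB}
g=\frac{N_2-iN_1}{1-N_3},\qquad
B=\frac{g^2-e^{2i\alpha}}{e^{2i\alpha}g^2-1}.
\end{equation}
The meromorphic function $g$ is the usual Gauss map, after a quarter turn
about the $x_3$-axis.

Recall that a holomorphic function on the unit disk, continuous up to the
circle and of modulus one there, is a finite Blaschke product
$c\prod_{j=1}^n(w-a_j)/(1-\ov a_jw)$ with $|c|=1$ and $|a_j|<1$. If $n\ge1$,
its value at $e^{ix}$ is $e^{i\varphi(x)}$, where $\varphi$ increases by
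$2\pi n$ over a period and $\varphi'>0$ is the modulus of its derivative; see
\cite{gmr}.

\begin{prop}\label{lower}
There is a harmonic conjugate $y$ of $x_3$ on $\Sigma$ such that:
\begin{enumerate}
\item $w=e^{i(x_3+iy)}$ is a homeomorphism of $\Sigma$ onto $\{0<|w|\le1\}$,
conformal in the interior.
\item $B$ is a finite Blaschke product in $w$, and $B(0)=0$.
\item If $n$ is the degree of $B$, then $x\mapsto|B'(e^{ix})|$ has at least
$2n$ critical points on $\R/2\pi\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Consider the tangent field $T=N\times\nabla x_3=(N_2,-N_1,0)$. On the
interior $\Sigma^\circ$ its first two components are positive. Its forward
flow therefore preserves $\Sigma^\circ$ and carries each compact subset of
$\Sigma^\circ$ into the annular end. So $\Sigma^\circ$ is connected, and its
fundamental group is generated by the loop around the end, which has infinite
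order in $\pi_1(Y)$. Hence $\Sigma^\circ$ is an annulus and $\partial\Sigma$ is
a single closed curve.

Locally $T$ is the gradient of a harmonic conjugate of $x_3$, and $T$ is
perpendicular to the edges. Thus $T=\nabla y$ for a function $y$ on $\Sigma$
which vanishes on $\partial\Sigma$. Along the end
$T\to(\cos\alpha,\sin\alpha,0)$, so $y\to\infty$, and $y>0$ on $\Sigma^\circ$
by the maximum principle. It follows that $w$ is a proper holomorphic map from
$\Sigma^\circ$ to the punctured disk. Its degree is one, because $x_3$ changes
by $2\pi$ around the end.

By the Hopf lemma, $T\ne0$ on the edges. So $N$ is not vertical there, and
$x_3$ is strictly monotone along $\partial\Sigma$. Hence $w$ is a
homeomorphism on the boundary as well.

(2) By Proposition~\ref{symmetry}, $g$ maps $\Sigma^\circ$ into the open first
quadrant and tends to $e^{i\alpha}$ at the end. On $\partial\Sigma$ we have
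$g^2\in\R\cup\{\infty\}$. The M\"obius map $g^2\mapsto B$ in \eqref{defB} takes
the upper half plane to the disk and $e^{2i\alpha}$ to $0$. This proves (2).

(3) Parametrize $\partial\Sigma$ by $x=x_3$ and write
$B(e^{ix})=e^{i\varphi(x)}$. Solving \eqref{defB} gives
\begin{equation}\label{gphi}
g^2=\frac{\sin(\varphi/2-\alpha)}{\sin(\varphi/2+\alpha)}
\qquad\text{on }\partial\Sigma .
\end{equation}
The vertices are exactly the boundary points at which $N$ is vertical, that
is, those with $\varphi\equiv\pm2\alpha \pmod{2\pi}$. So there are $2n$ edges.
On each one, $\varphi$ runs through an interval $(k\pi-\delta,k\pi+\delta)$
with $k\in\Z$ and $0<\delta<\pi$.

Fix an edge. It lies in a vertical half plane bounded by the $x_3$-axis, and
$N$ is its normal in that half plane. Up to a fixed sign, the derivative with
respect to $x$ of its distance from the axis is therefore
$$
\frac{N_3}{\sqrt{1-N_3^2}}=\frac12\Big(|g|-\frac1{|g|}\Big).
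$$
Let $S(t)$ and $\xi(t)$ be the values of this quantity and of $1/\varphi'$ at
the point where $\varphi=k\pi+t$. By \eqref{gphi}, replacing $t$ by $-t$
inverts $|g|$, and $|g|=1$ only at $t=0$. So $S$ is odd and has no zero in
$(0,\delta)$. Both endpoints of the edge lie on the axis, so
$$
0=\int_{-\delta}^{\delta}S(t)\,\xi(t)\,dt
 =\int_0^\delta S(t)\,\big(\xi(t)-\xi(-t)\big)\,dt .
$$
The integrals converge absolutely since the edge has finite length. Hence
$\xi(t)=\xi(-t)$ for some $t\in(0,\delta)$. By Rolle's theorem,
$\varphi'(x)=|B'(e^{ix})|$ has a critical point on the open edge.
\end{proof}

\section{Only monomials have so many critical points.}

The next result involves no minimal surface.

\begin{prop}\label{upper}
Let $B$ be a finite Blaschke product with exactly $m\ge1$ distinct zeros other
than the origin. Then $x\mapsto|B'(e^{ix})|$ has at most $2m$ critical points
on $\R/2\pi\Z$.
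\end{prop}

\begin{proof}
On the cylinder $\C/2\pi\Z$, with coordinate $z=x+iy$, put
$$
U(z)=-\log|B(e^{iz})|,\qquad \Psi=\frac Uy .
$$
The function $U$ is odd in $y$, and it is harmonic except for $2m$ logarithmic
poles, none of them on $\{y=0\}$. So $\Psi$ is even in $y$ and real analytic
away from the poles. The Cauchy--Riemann equations give
$\Psi(x,0)=U_y(x,0)=|B'(e^{ix})|$. By evenness, each critical point we wish to
count is a zero of $\nabla\Psi$.

{\it Every zero of $\nabla\Psi$ is isolated and has negative index.}
Let $z_0$ be a zero and let $\lambda=\Psi(z_0)$. Since $\Psi$ is not constant,
the Taylor series of $\Psi-\lambda$ at $z_0$ has a lowest nonzero homogeneous
term $P$, of degree $d\ge2$. The function
$$
y\,(\Psi-\lambda)=U-\lambda y
$$
is harmonic. Its lowest term is a nonzero constant multiple of $P$ if
$\operatorname{Im}z_0\ne0$, and is $yP$ if $\operatorname{Im}z_0=0$. A nonzero
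homogeneous harmonic polynomial in two variables is a product of pairwise
nonproportional real linear forms. In both cases, then, $P$ is such a product.

In polar coordinates about $z_0$ we thus have $P=r^dq(\vartheta)$, where $q$
has $2d$ zeros, all simple. In the polar frame, $\nabla P$ has components
$r^{d-1}(d\cdot q,\,q')$. This pair never vanishes for $r>0$, and it crosses
the second axis clockwise at each zero of $q$. So it turns $-d$ times while the
frame turns once. Since $\nabla\Psi=\nabla P+O(r^d)$, the zero $z_0$ is
isolated and has index $1-d\le-1$.

{\it The indices add up to $-2m$.}
Near a pole $p$,
$$
\nabla\Psi=-b\,\frac{z-p}{|z-p|^2}+O\big(\big|\log|z-p|\big|\big)
\qquad\text{with } b>0 ,
$$
so $\nabla\Psi$ is transverse to all small circles about $p$. Next write
$B=w^kB_0$ with $B_0(0)\ne0$. Because $m\ge1$, the number $c=-\log|B_0(0)|$ is
positive. As $y\to\infty$ we have $U=ky+c+O(e^{-y})$ and $U_y=k+O(e^{-y})$, so
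$$
y^2\Psi_y=yU_y-U\longrightarrow-c\ne0 .
$$
Hence $\nabla\Psi$ is transverse to the circles $y=\pm R$ for all large $R$.

Remove small disks about the poles from $\{|y|\le R\}$. What remains is a
compact surface of Euler characteristic $-2m$, which contains all the zeros of
$\nabla\Psi$ and has $\nabla\Psi$ transverse to each boundary circle. By the
Poincar\'e--Hopf theorem the indices add up to $-2m$. So there are at most
$2m$ zeros.
\end{proof}

\section{The proofs of Theorems \ref{thm1} and \ref{thm2}.}

\begin{proof}[Proof of Theorem \ref{thm2}]
The Blaschke product of Proposition~\ref{lower} vanishes at the origin, so it
has $m\le n-1$ other distinct zeros. If $m\ge1$, then
Propositions~\ref{lower} and \ref{upper} give $2n\le2m$, which is false. Hence
$B=cw^n$. By \eqref{defB}, the height differential on $\Sigma$ is
$$
dh=\frac{dw}{iw}=\frac{dB}{inB}
=\frac{4\sin2\alpha}{n}\cdot\frac{g\,dg}{g^4-2g^2\cos2\alpha+1}.
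$$
Up to scale this is \eqref{scherk} with $\theta=2\alpha$. So the lift of
$\ov M$ shares an open set with a surface similar to $S_{2\alpha}$. Both are
connected, properly embedded and analytic, so they coincide.
\end{proof}

For Theorem~\ref{thm1} we use the halfspace theorem, quoted in section 2, and
the following general facts. In the first three, $M$ is a properly immersed
minimal surface with $A(M)<\infty$.
\begin{itemize}
\item[(a)] If a point has $k$ preimages in $M$, then $A(M)\ge k\pi$, with
equality only if $M$ is a cone about that point (the monotonicity formula
\cite{si}).
\item[(b)] Every sequence $\lambda_i\to0$ has a subsequence along which
$\lambda_iM$ converges as a varifold to a stationary integral cone $C$, whose
mass in the unit ball is $A(M)$. The supports converge locally in the Hausdorff
sense. Near a point where $C$ has density one, the convergence is smooth and
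one-sheeted (Allard \cite{al}; see \cite{si}).
\item[(c)] A limit of stationary integral varifolds without boundary mod $2$
has no boundary mod $2$ (White \cite[Theorem 1.1]{wh}). In particular, $C$ is
not a sum of an odd number of half planes with a common edge.
\item[(d)] A discrete group of isometries of $\R^3$ has a free abelian subgroup
of finite index (Bieberbach; see \cite[\S5.4]{ra}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume that $M$ is not a plane. Its symmetries form a closed group $G$ of
isometries. They preserve $M$ as a varifold, since by analyticity and
connectedness almost all points of the image have the same multiplicity.

If $G$ is not discrete, it contains a one-parameter subgroup. If $G$ is
discrete, then by (d) it contains an orientation preserving element of infinite
order, and this element has no fixed point. So either $M$ is a surface of
revolution, or $G$ contains a screw motion. In the first case $M$ is a
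catenoid, covered once because $A(M)<4\pi$. We may therefore assume that $G$
contains $\sigma(p)=Qp+(0,0,h)$, where $h\ne0$ and $Q$ is a rotation, possibly
trivial, about the $x_3$-axis.

\smallskip
{\it $M$ is embedded and periodic.}
Let $C=\lim\lambda_iM$ be a limit tangent cone. The surface $\lambda_iM$ is
invariant under $p\mapsto Q^kp+(0,0,\lambda_ikh)$ for all $k\in\Z$. Taking
$k=1$ shows that $C$ is invariant under $Q$, and so under the closed group
which $Q$ generates. Now choose $k_i$ so that $\lambda_ik_ih$ tends to a given
real number, and pass to a subsequence along which $Q^{k_i}$ converges. This
shows that $C$ is invariant under all vertical translations.

Thus $C$ is a sum of $\ell$ half planes bounded by the $x_3$-axis. Their
horizontal unit directions $v_j$, which may repeat, add up to zero. We have
$\ell\pi/2=A(M)<3\pi$, and $\ell$ is even by (c). Since $M$ is not flat, it is
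not a cone, so (a) gives $A(M)>\pi$. Hence $\ell=4$ and $A(M)=2\pi$, and (a)
also shows that $M$ is embedded. The cone $C$ is a sum of two vertical planes,
possibly equal. The rotation $Q$ permutes the $v_j$, so a power of $\sigma$ is
a translation. After scaling, $M$ is the lift of a connected, properly embedded
minimal surface $\ov M\subset Y$.

\smallskip
{\it The cone $C$ is unique.}
Let $a$ be a horizontal unit vector orthogonal to none of the $v_j$. Put
$f(p)=\langle p,a\rangle$, and let $r$ be the distance to the $x_3$-axis. Let
$\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Since $f$ is harmonic on $\ov M$,
$$
\int_{\ov M}\chi(r/R)\,\frac{|\nabla f|^2}{\cosh^2f}
=-\frac1R\int_{\ov M}\chi'(r/R)\,\tanh f\,\langle\nabla f,\nabla r\rangle .
$$
Write the right side as an average over $\lfloor R\rfloor$ periods of $M$, and
rescale by $1/R$. For $R=1/\lambda_i$, varifold convergence shows that it tends
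to $2\pi\sum_j|\langle v_j,a\rangle|$. The left side is monotone in $R$, so
this limit does not depend on the sequence $\lambda_i$. By continuity, all
limit tangent cones give the same function
$a\mapsto\sum_j|\langle v_j,a\rangle|$ on the unit circle. The corners of this
function are the normals to the planes of $C$, so they determine $C$. Hence
$\lambda M\to C$ as $\lambda\to0$.

\smallskip
{\it The two planes are distinct.}
Suppose that both are $\{x_2=0\}$. By (b), $x_2=o(|x_1|)$ at infinity on
$\ov M$. In particular $x_2\le K$ on $\ov M\cap\{x_1=0\}$ for some $K$. For
$\varepsilon>0$, the function $x_2-\varepsilon|x_1|$ is harmonic on
$\ov M\cap\{x_1\ne0\}$ and tends to $-\infty$ at infinity. So it is at most
$K$. Letting $\varepsilon\to0$ puts $M$ in $\{x_2\le K\}$, contrary to the
halfspace theorem.

\smallskip
The cone $C$ therefore has density one away from the $x_3$-axis. By (b) and
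periodicity, outside a compact set $\ov M$ consists of four graphs over flat
vertical half annuli, with gradients tending to zero. These are four Scherk
ends, and Theorem~\ref{thm2} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{al} W.~K. Allard, On the first variation of a varifold,
{\it Ann. of Math.} 95 (1972), 417--491.

\bibitem{be} J.~Bernstein, Regarding a uniqueness property of singly-periodic
Scherk surfaces, preprint (2013), arXiv:1303.4221.

\bibitem{bi} Y.~Bi, Minimal surfaces with density two at infinity,
preprint (2026), arXiv:2611.08212.

\bibitem{du} X.~Duan, Critical points of line restrictions of signed
point-charge potentials, preprint (2026), arXiv:2608.28376.

\bibitem{gns} A.~Gabrielov, D.~Novikov and B.~Shapiro, Mystery of point
charges, {\it Proc. London Math. Soc.} 95 (2007), 443--472.

\bibitem{gmr} S.~R. Garcia, J.~Mashreghi and W.~T. Ross, Finite Blaschke
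products: a survey, arXiv:1512.05444.

\bibitem{hm} D.~Hoffman and W.~H. Meeks III, The strong halfspace theorem for
minimal surfaces, {\it Invent. Math.} 101 (1990), 373--377.

\bibitem{ka} H.~Karcher, Embedded minimal surfaces derived from Scherk's
examples, {\it Manuscripta Math.} 62 (1988), 83--114.

\bibitem{mw} W.~H. Meeks III and M.~Wolf, Minimal surfaces with the area growth
of two planes: the case of infinite symmetry, {\it J. Amer. Math. Soc.} 20
(2007), 441--465; arXiv:math/0501110.

\bibitem{ol} G.~Oliveira, Critical points of point charge potentials along
lines, preprint (2026), arXiv:2609.00336.

\bibitem{ra} J.~G. Ratcliffe, {\it Foundations of Hyperbolic Manifolds},
Graduate Texts in Mathematics 149, Springer, 1994.

\bibitem{sc} R.~Schoen, Uniqueness, symmetry, and embeddedness of minimal
surfaces, {\it J. Differential Geom.} 18 (1983), 791--809.

\bibitem{si} L.~Simon, {\it Lectures on Geometric Measure Theory}, Proc. Centre
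Math. Anal. Austral. Nat. Univ. 3, 1983.

\bibitem{wh} B.~White, Currents and flat chains associated to varifolds, with
an application to mean curvature flow, {\it Duke Math. J.} 148 (2009), 41--62;
arXiv:0805.2003.

\end{thebibliography}
\end{document}
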